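\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cdim}{Confdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title[A dense set of conformal dimensions]{One boundary, a dense set of conformal dimensions}
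\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each integral homology 3-sphere $N$ we construct closed aspherical 4-manifolds $M_1,M_2,\dots$ with hyperbolic fundamental groups such that:
\begin{itemize}
\item their universal covers are all homeomorphic;
\item their Gromov boundaries are all homeomorphic to the tree of manifolds $\chi(N\sharp\overline N)$;
\item the conformal dimensions of these boundaries are dense in $[3,\infty)$.
\end{itemize}
We also prove that, for every $n\ge4$, the conformal dimensions arising from closed Riemannian $n$-manifolds of negative curvature are dense in $[n-1,\infty)$. Both intervals are optimal. This strengthens a theorem of Ma, who obtained unbounded conformal dimensions for topological 4-manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We use the following terminology of Ma \cite{Ma}.

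\begin{defn}
A \emph{topologically negatively curved manifold} is a closed aspherical manifold whose fundamental group is infinite and Gromov hyperbolic.
\end{defn}

A basic quasi-isometry invariant of a hyperbolic group $G$ is the conformal dimension $\Cdim\partial G$, which goes back to Pansu \cite{Pansu}. For a topologically negatively curved $n$-manifold it is at least $n-1$, the topological dimension of the boundary. Equality holds when $n\le3$, by uniformization and geometrization.

Bourdon \cite{Bourdon97} computed the conformal dimension for right-angled Fuchsian buildings. Their boundaries are Menger curves, and the values are dense in $[1,\infty)$. Field--Gupta--Lyman--Stark \cite{FGLS} found another dense family among Coxeter groups, and showed that the values are unbounded for groups with Pontryagin sphere boundary. Cashen--Dani--Schreve--Stark \cite{CDSS} obtained the latter result with right-angled groups. Recently Ma \cite{Ma} showed that the values are unbounded for topologically negatively curved 4-manifolds with a fixed universal cover and a fixed boundary. His method gives lower bounds only, is specific to dimension four, and does not produce Riemannian metrics.

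To locate the values one also needs upper bounds. Our technical result reads such a bound from balls of one fixed radius. Roughly, a \emph{$p$-model} is a $\mathrm{CAT}(-1)$ space with a convex cocompact group action, where both the conformal dimension of the group and the exponential growth rate of the quotient are less than $p$; see Definition \ref{defn:model}.

\begin{thm}\label{thm:local}
Given $p>1$ and finitely many $p$-models, there is $R\ge1$ with the following property. Let a one-ended group $G$ act geometrically on a proper $\mathrm{CAT}(-1)$ space $X$. If every $R$-ball of $X$ is isometric, center to center, to an $R$-ball in one of the models, then $\Cdim\partial G\le p$.
\end{thm}

We use it to prove the following two theorems.

\begin{thm}\label{thm:main}
For every integral homology 3-sphere $N$ there are topologically negatively curved 4-manifolds $\{M_k\}_{k=1}^\infty$ with these properties:
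\begin{itemize}
\item (One universal cover) Each $\widetilde M_k$ is homeomorphic to a fixed manifold $U_N$, which is $\RR^4$ exactly when $N\cong\Sph^3$;
\item (One boundary) Each $\partial\pi_1(M_k)$ is homeomorphic to $\chi(N\sharp\overline N)$;
\item (Subgroups) Each $\pi_1(M_k)$ has quasi-convex subgroups $H_k<K_k$ whose boundaries are the Menger curve and the Pontryagin sphere;
\item (Density) The numbers $\Cdim\partial\pi_1(M_k)$ are dense in $[3,\infty)$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:riem}
Let $n\ge4$ and $n-1\le\alpha<\beta$. There is a closed Riemannian $n$-manifold $M$ with negative definite curvature operator, hence with negative sectional curvature, such that
\[
\alpha<\Cdim\partial\pi_1(M)<\beta .
\]
\end{thm}

Theorem \ref{thm:main} contains \cite[Theorem 1.3]{Ma}, which has the first three properties and divergence to infinity in place of density. In Theorem \ref{thm:riem} the universal cover is always $\RR^n$ and the boundary is always $\Sph^{n-1}$. Neither the range of $n$ nor the interval $[n-1,\infty)$ can be enlarged, and only countably many values can occur. Every open subinterval now accounts for infinitely many quasi-isometry classes. We do not compute any individual value exactly.

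To our knowledge even unboundedness is new for Riemannian manifolds. It gives a large-scale form of the pinching theorem of Gromov--Thurston \cite{GT}. The visual boundary of a Hadamard $n$-manifold with curvature in $[-a^2,-1]$ has Hausdorff dimension at most $(n-1)a$ \cite{Pansu}. So if $\alpha\ge(n-1)a$, then $\pi_1(M)$ is not even quasi-isometric to such a manifold. Our method also answers the second part of a question in \cite{CDSS}; see Remark \ref{remark:pontryagin}.

The Coxeter groups in \cite[Theorem 1.2]{Ma} are not right-angled, and Ma points out the interest of a flag-no-square version. We supply one, by an argument independent of the rest of the paper.

\begin{thm}\label{thm:fns}
Let $N$ be a closed 3-manifold, orientable or not. Every finite graph of girth at least five is a full subcomplex of a flag-no-square triangulation of $N$. Consequently the hyperbolic right-angled Coxeter groups whose nerves triangulate $N$ have unbounded conformal dimensions.
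\end{thm}

\textbf{Outline of the proofs.} Take a right-angled $2\ell$-gon $P$ in a plane of $\HH^n$. When $n\ge4$, its sides extend to codimension two subspaces such that consecutive ones cross normally. Branching with degree $q$ along them turns $P$ into a convex copy of Bourdon's building. This gives a lower bound, in the way buildings are used in \cite{CDSS}. We place the configuration in a closed arithmetic manifold so sparsely that no $R$-ball sees more than one copy. Theorem \ref{thm:local} then shows that the lower bound is almost attained. A doubly warped product smooths the metric. For Theorem \ref{thm:main} we instead insert cones on $N$ far from the branch locus.

Branched covers and their smoothing along a single submanifold are due to Gromov--Thurston \cite{GT}; singular metrics with normal crossings were studied by Allcock \cite{Allcock}. Our use of congruence subgroups follows Millson \cite{Millson}. The insertion of cones is a variant of the strict hyperbolization of Charney--Davis \cite{CD}, with large pieces as in Ontaneda \cite{Ontaneda}. Theorem \ref{thm:local} rests on the submultiplicativity of combinatorial modulus \cite{BK13,Carrasco}. Its closest relatives are the results of Bourdon--Kleiner \cite{BK15} on well-separated subcomplexes and the semicontinuity theorem of Cavallucci \cite{Cavallucci}. The latter assumes uniform self-similarity, which we do not.

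\textbf{Outline of the paper.} Section \ref{section:prelim} collects the results on conformal dimension that we quote, and Section \ref{section:local} proves Theorem \ref{thm:local}. We build the models in Section \ref{section:models} and the closed manifolds in Section \ref{section:sparse}. Sections \ref{section:riem}, \ref{section:main} and \ref{section:fns} prove Theorems \ref{thm:riem}, \ref{thm:main} and \ref{thm:fns}.

\textbf{Notations.}
\begin{itemize}
\item $B(x,r)$ is an open ball, and $(a|b)_x$ is the Gromov product;
\item $\pi_C$ is the nearest point projection to a closed convex set $C$;
\item a set is \emph{$r$-separated} if its distinct points are at distance at least $r$.
\end{itemize}

\section{Conformal dimension}\label{section:prelim}

We write $\Cdim\partial G$ for the infimum of the Hausdorff dimensions of the Ahlfors regular metrics quasisymmetric to a visual metric. Our lower bounds do not use Ahlfors regularity, so the theorems above also hold for the infimum over all metrics quasisymmetric to a visual one.

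Our reference for $\mathrm{CAT}(-1)$ geometry is \cite{BH}. Let $X$ be a proper $\mathrm{CAT}(-1)$ space with base point $o$. Then $d_o(\xi,\zeta)=e^{-(\xi|\zeta)_o}$ is a visual metric on $\partial X$ \cite{Bourdon95}. Let $\xi(t)$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$. By comparison, $\sinh\big(\frac12d(\xi(t),\zeta(t))\big)/\sinh t$ increases to $d_o(\xi,\zeta)$, and $(\xi(t)|\zeta(t))_o$ increases to $(\xi|\zeta)_o$. Hence
\begin{equation}\label{eq:rays}
2\log\big(e^td_o(\xi,\zeta)\big)\le d(\xi(t),\zeta(t))\le e^td_o(\xi,\zeta).
\end{equation}
Projections contract exponentially: there is a universal constant $c$ with
\begin{equation}\label{eq:contract}
\diam\pi_C(B(y,2))\le c\,e^{-d(y,C)}
\end{equation}
for every closed convex set $C$ and every point $y$. Triangles are 1-slim, and so $d(x,[a,b])\le(a|b)_x+2$.

For each integer $k\ge0$ fix a maximal $e^{-k}$-separated set $\cN_k\subset\partial X$. A function $\rho:\cN_k\to[0,\infty)$ is \emph{admissible} for a family $\cF$ of paths if, for each $\gamma\in\cF$, the sum of $\rho(w)$ over those $w$ with $B(w,e^{-k})\cap\gamma\ne\emptyset$ is at least $1$. Let $\Mod_p(\cF,k)$ be the minimum of $\sum\rho(w)^p$ over admissible functions.

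\begin{thm}[Keith--Kleiner, Carrasco Piaggio \cite{Carrasco}; see {\cite[Section 2]{BK15}}]\label{thm:KK}
Let a one-ended group $G$ act geometrically on $X$, and let $p>1$. Suppose that for every $\delta>0$ the family $\cF_\delta$ of paths of diameter at least $\delta$ satisfies $\Mod_p(\cF_\delta,k)\to0$ as $k\to\infty$. Then $\Cdim\partial G\le p$.
\end{thm}

\begin{thm}[Elek \cite{Elek}; see {\cite[Sections 1 and 3]{BK15}}]\label{thm:elek}
Let $H$ be a non-elementary hyperbolic group and let $p>\Cdim\partial H$. Any two points of $\partial H$ are separated by a continuous function $f:H\cup\partial H\to\RR$ whose differences along the edges of a Cayley graph are $p$-summable.
\end{thm}

For virtually free groups, including elementary ones, this conclusion holds for every $p$. Indeed, two ends are separated by a function with finitely many nonzero differences.

For integers $\ell,q\ge3$ put
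\begin{gather*}
G_{\ell,q}=\langle\, s_i,\ i\in\ZZ/2\ell\mid s_i^q=[s_i,s_{i+1}]=1\,\rangle,\\
Q(\ell,q)=1+\frac{\log(q-1)}{\operatorname{arccosh}(\ell-1)} .
\end{gather*}
The group $G_{\ell,q}$ acts geometrically on Bourdon's building $I_{2\ell,q}$.

\begin{thm}[Bourdon \cite{Bourdon97}; see also \cite{BP,Tyson}]\label{thm:bourdon}
We have $\Cdim\partial G_{\ell,q}=Q(\ell,q)$. Moreover, every metric space quasisymmetric to $\partial G_{\ell,q}$ has Hausdorff dimension at least $Q(\ell,q)$.
\end{thm}

The numbers $Q(\ell,q)$ are dense in $[1,\infty)$. Indeed, for large $\ell$ the sequence $Q(\ell,3),Q(\ell,4),\dots$ starts near $1$ and tends to infinity in small steps.

\section{Upper bounds from balls of a fixed radius}\label{section:local}

\begin{defn}\label{defn:model}
Let $p>1$. A \emph{$p$-model} is a proper $\mathrm{CAT}(-1)$ space $Y$, with a proper isometric action of a discrete group $H$ that is cocompact on a nonempty invariant closed convex subset $\cB$, such that:
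\begin{enumerate}
\item there are $A>0$ and $0<s<p$ such that every ball of radius $r$ in $Y/H$ is covered by at most $Ae^{sr}$ sets of diameter at most $1/3$;
\item $H$ is virtually free (possibly finite), or $\Cdim\partial H<p$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lemma:count}
Let $Y$ be a $p$-model. For each $\delta>0$ there is $A_\delta$ such that every 1-separated set $S$ contained in a ball of radius $r$ and satisfying $\diam\pi_\cB(S)\le\delta$ has at most $A_\delta e^{sr}$ points.
\end{lemma}

\begin{proof}
Divide $S$ into at most $Ae^{sr}$ classes whose images in $Y/H$ have diameter at most $1/3$. Fix $y_0$ in a class. For each $y$ in this class choose $h\in H$ with $d(y,hy_0)<1/2$. Distinct points $y$ give distinct elements $h$, and each such $h$ moves $\pi_\cB(y_0)$ by at most $\delta+1$. Since the action on $\cB$ is proper and cocompact, the number of these elements is bounded in terms of $\delta$.
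\end{proof}

Call a pair $(a,b)$ \emph{visible from $x$} if $d(x,a)\ge10$, $d(x,b)\ge10$ and $(a|b)_x\le2$.

\begin{lemma}\label{lemma:visible}
Let $(a,b)$ be visible from $x$, and let $C\supset B(x,10)$ be closed and convex. Then $\pi_C(a)$ and $\pi_C(b)$ lie outside $B(x,10)$, and the segment between them passes within distance $6$ of $x$. In particular $d(\pi_C(a),\pi_C(b))\ge8$.
\end{lemma}

\begin{proof}
The segments $[a,\pi_C(a)]$ and $[b,\pi_C(b)]$ miss $B(x,10)$. Some point of $[a,b]$ is within $4$ of $x$. This point is within $2$ of one of the other three sides of the quadrilateral, and that side can only be $[\pi_C(a),\pi_C(b)]$.
\end{proof}

Let $\eta>0$ and let $m\ge10$ be an integer. We call a point $x$ \emph{$(\eta,m)$-good} if there is a map $F$ from $B(x,m+7)$ to a metric space such that:
\begin{itemize}
\item[(G1)] $d(F(a),F(b))\ge1$ for every pair in this ball that is visible from $x$;
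\item[(G2)] every 1-separated set $S\subset\{y:m\le d(x,y)\le m+4\}$ satisfies
\[
\sum_{y\in S}\big(\diam F(B(y,2))\big)^p\le\eta .
\]
\end{itemize}
This property depends only on the pointed metric space $B(x,m+7)$.

\begin{lemma}\label{lemma:good}
Let $Y$ be a $p$-model and let $\eta>0$. There is $m_1$ such that every point of $Y$ is $(\eta,m)$-good for some $m\le m_1$.
\end{lemma}

\begin{proof}
\emph{Points far from $\cB$.} Choose $m_0\ge10$ with
\[
A_1e^{s(m_0+5)}\,c^pe^{-p(m_0-10)}\le\eta .
\]
By \eqref{eq:contract} there is $T$ such that $\diam\pi_\cB(B(x,m_0+5))\le1$ whenever $d(x,\cB)\ge T$. For such $x$, let $F$ be the projection to the closed ball of radius $10$ about $x$. Lemma \ref{lemma:visible} gives (G1). Lemma \ref{lemma:count} and \eqref{eq:contract} give (G2) with $m=m_0$.

\emph{Points near $\cB$.} Suppose $d(x,\cB)\le T$. Using $H$, we may assume that $x$ lies in a fixed compact subset $K$ of the closed $T$-neighborhood of $\cB$. Let $C$ be the closed $(T+10)$-neighborhood of $\cB$. It is convex, $H$ acts geometrically on it, and $\pi_\cB=\pi_\cB\circ\pi_C$. Put $\overline C=C\cup\partial H$, and fix a maximal 1-separated set $\mathcal V\subset C$.

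For a continuous map $u$ from $\overline C$ to a Euclidean space, let $L_u(v)$ be its Lipschitz constant on $C\cap B(v,3)$. Say that $u$ has \emph{finite energy} if $\sum_{v\in\mathcal V}L_u(v)^p<\infty$.

Functions of finite energy separate the points of $\overline C$. If one of the two points is in $C$, use a compactly supported Lipschitz function. Otherwise take $f$ from Theorem \ref{thm:elek}, or from the sentence after it, and put
\[
u(y)=\sum_{h\in H}\psi(h^{-1}y)f(h).
\]
Here $\psi\ge0$ is a compactly supported Lipschitz function on $C$ whose translates sum to $1$. Then $u$ extends continuously with the boundary values of $f$. Also $L_u(v)$ is at most a constant times the sum of the absolute differences of $f$ along boundedly many edges near $v$. So $u$ has finite energy.

Consider all pairs $(\pi_C(a),\pi_C(b))$, where $(a,b)$ is visible from some point of $K$. By Lemma \ref{lemma:visible}, the closure of this set in $\overline C\times\overline C$ misses the diagonal. By compactness, finitely many functions of finite energy separate all pairs in the closure. After scaling they form a map $u$ of finite energy such that $F=u\circ\pi_C$ satisfies (G1) for all $x\in K$ and all $m$.

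Let $S$ be as in (G2). For $v\in\mathcal V$ and an integer $t\ge0$ put
\[
S_{v,t}=\{y\in S: d(\pi_C(y),v)<1,\ t\le d(y,C)<t+1\}.
\]
These sets cover $S$. We have $S_{v,t}\subset B(v,t+2)$ and $\diam\pi_\cB(S_{v,t})\le2$. So $S_{v,t}$ has at most $A_2e^{s(t+2)}$ points, and it is empty unless $d(x,v)+t+2\ge m$. For $y\in S_{v,t}$, \eqref{eq:contract} gives $\diam F(B(y,2))\le ce^{-t}L_u(v)$. Thus the sum in (G2) is at most
\[
A_2e^{2s}c^p\sum_{d(x,v)+t+2\ge m}e^{(s-p)t}L_u(v)^p .
\]
This is a tail of a convergent double series. It tends to zero as $m\to\infty$, uniformly for $x\in K$.
\end{proof}

\textbf{Proof of Theorem \ref{thm:local}.}
By Lemma \ref{lemma:count}, there is a bound $\nu$ for the size of a 1-separated subset of a ball of radius $5$ in any of the models. Put $\eta=\nu^{1-p}/2$. Take $m_1$ from Lemma \ref{lemma:good} for all the models, and put $R=m_1+7$. If $X$ is as in the theorem, then the bound $\nu$ holds in $X$, and each point of $X$ is $(\eta,m)$-good for some $m\le m_1$.

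For $z\in\cN_k$, let $\cF(z,k)$ be the family of paths in $\partial X$ that meet both $B(z,e^{-k})$ and the complement of $B(z,2e^{-k})$. Each has a subpath in $\cF(z,k)$ that stays in the closed ball of radius $2e^{-k}$ about $z$. So an admissible function on $\cN_l$, with $l\ge k$, remains admissible if we set it to zero outside $B(z,3e^{-k})$. Put
\[
\mu(j)=\sup_{k\ge0,\ z\in\cN_k}\Mod_p(\cF(z,k),k+j).
\]
This is finite for each $j\ge0$, because $\partial X$ is doubling.

\emph{One step.} Fix $z\in\cN_k$. Choose $m\le m_1$ so that $x=z(k)$ is $(\eta,m)$-good, with map $F$, and put $l=k+m$. For $w\in\cN_l\cap B(z,3e^{-k})$ define
\[
y_w=w(l+1),\qquad\rho(w)=\diam F(B(y_w,2)),
\]
and let $\rho=0$ elsewhere. By \eqref{eq:rays} the points $y_w$ are 2-separated, and $m+1\le d(x,y_w)\le m+4$. Hence $\sum\rho(w)^p\le\eta$.

We check that $\rho$ is admissible for $\cF(z,k)$. Take a subpath $\gamma$ as above, and points $\xi,\zeta\in\gamma$ with $d_o(\xi,\zeta)\ge e^{-k}$. By \eqref{eq:rays}, the distances from $x$ to $\xi(l)$ and $\zeta(l)$ lie in $[m,m+2]$, and $d(\xi(l),\zeta(l))\ge2m$. So this pair is visible from $x$, and its images under $F$ are at least $1$ apart. Since $\gamma$ is connected, $\xi$ and $\zeta$ are joined by a chain of distinct balls $B(w,e^{-l})$ meeting $\gamma$, in which consecutive balls intersect. By \eqref{eq:rays}, the map $\omega\mapsto\omega(l)$ sends $B(w,e^{-l})$ into $B(y_w,2)$. The triangle inequality now shows that the sum of $\rho$ along the chain is at least $1$.

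\emph{Iteration.} Let $j\ge m_1$. For each $w\in\cN_l$ choose a function $\rho_w$ on $\cN_{k+j}$ that is admissible for $\cF(w,l)$, is supported in $B(w,3e^{-l})$, and has $\sum\rho_w^p\le\mu(j-m)$. A path in $\cF(z,k)$ has diameter at least $e^{-k}>4e^{-l}$, so it belongs to $\cF(w,l)$ whenever it meets $B(w,e^{-l})$. Therefore $\rho'=\sum_w\rho(w)\rho_w$ is admissible for $\cF(z,k)$.

If $\zeta\in B(w,3e^{-l})$, then $w(l+1)\in B(\zeta(l),5)$ by \eqref{eq:rays}. So each point lies in the supports of at most $\nu$ of the functions $\rho_w$. H\"older's inequality gives $\sum(\rho')^p\le\nu^{p-1}\eta\,\mu(j-m)$. We have shown that
\[
\mu(j)\le\tfrac12\max_{10\le m\le m_1}\mu(j-m)\qquad(j\ge m_1),
\]
and so $\mu(j)\to0$.

Finally, if $4e^{-k}<\delta$, then $\cF_\delta$ is contained in the union of the families $\cF(z,k)$, $z\in\cN_k$. Hence $\Mod_p(\cF_\delta,k+j)\le|\cN_k|\,\mu(j)\to0$, and Theorem \ref{thm:KK} applies. \qed

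\section{Branched covers of hyperbolic space}\label{section:models}

\subsection{A cycle of codimension two subspaces}
Let $n\ge4$, $\varphi=(1+\sqrt5)/2$ and $\cO=\ZZ[\varphi]$. We use the hyperboloid model of $\HH^n$ for the form
\[
\langle x,x\rangle=-\varphi x_0^2+x_1^2+\dots+x_n^2 ,
\]
with standard basis $e_0,\dots,e_n$. A unit vector $a$ defines a hyperplane $a^\perp\subset\HH^n$. The Galois conjugate form is definite, so the isometries with entries in $\cO$ form a cocompact lattice. For $n\ge5$ we call this lattice $\Gamma$.

The vector $e_*=(\varphi-1)e_0+\varphi e_1$ satisfies $\langle e_*,e_*\rangle=2$ and $\langle e_*,e_2-e_1\rangle=-\varphi$. For $n=4$ we let $\Gamma$ be generated by the reflections in
\[
e_*,\quad e_2-e_1,\quad e_3-e_2,\quad e_4-e_3,\quad -e_4 .
\]
These have entries in $\cO$, and $\Gamma$ is the cocompact simplex group $[5,3,3,4]$. It preserves a tiling of $\HH^4$ by right-angled 120-cells. The walls of the tiling are the translates of $e_4^\perp$, and they include $e_1^\perp,e_2^\perp,e_3^\perp$.

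For every $n$, the reflections in $e_*,e_2-e_1,-e_2$ generate a subgroup $[5,4]$ of $\Gamma$. It preserves a tiling of the plane $\Pi=\{x_3=\dots=x_n=0\}$ by right-angled pentagons. Attaching a pentagon to a right-angled polygon, along a side that is a single edge of the tiling, adds one side and creates two new sides of that kind. So for each $\ell\ge3$ some union of pentagons is a convex right-angled $2\ell$-gon $P$. Its inward unit normals $u_i$, $i\in\ZZ/2\ell$, are translates of $e_2$ under $[5,4]$.

Put $u_i'=e_3$ for odd $i$ and $u_i'=e_4$ for even $i$. Define
\[
z_i(x)=\langle x,u_i\rangle+\sqrt{-1}\,\langle x,u_i'\rangle,\qquad V_i=\{x\in\HH^n:z_i(x)=0\}.
\]
Then $V_i\cap P$ is the $i$-th side of $P$. The vectors $u_i,u_i',u_{i+1},u_{i+1}'$ are orthonormal, so $V_i$ and $V_{i+1}$ cross normally. Non-consecutive sides of $P$ lie on ultraparallel lines, so non-consecutive subspaces $V_i$ are at positive distance.

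\subsection{The models $Y_I$}
Fix $q\ge3$. For $I\subset\ZZ/2\ell$ put
\[
E_I=\{(x,w)\in\HH^n\times\mathbb C^I: w_i^q=z_i(x)\text{ for all }i\in I\}.
\]
The length of a path in $E_I$ is defined as the length of its projection to $\HH^n$. Locally $E_I$ is the hyperbolic cone on one of the spherical joins
\[
\Sph^{n-1},\qquad\Sph^{n-3}*\Sph^1_q,\qquad\Sph^{n-5}*\Sph^1_q*\Sph^1_q,
\]
where $\Sph^1_q$ is a circle of length $2\pi q$ and $\Sph^{-1}=\emptyset$. These joins are $\mathrm{CAT}(1)$ spheres. So $E_I$ is a complete, locally $\mathrm{CAT}(-1)$ manifold \cite[Chapter II.3]{BH}. Let $P_I\subset E_I$ be the preimage of $P$. It consists of copies of $P$ indexed by $(\ZZ/q)^I$, where copies whose indices differ only in the $i$-th place share their $i$-th side. In particular $P_I$ is connected.

\begin{lemma}\label{lemma:retract}
There is a deformation retraction of $E_I$ onto $P_I$ whose final map is 1-Lipschitz.
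\end{lemma}

\begin{proof}
We have $\pi_P=\pi_P\circ\pi_\Pi$, and $\pi_\Pi(V_i)$ is the line through the $i$-th side. As $P$ is right-angled, $\pi_P$ maps this line onto that side. Thus $\pi_P(V_i)\subset V_i$.

Let $x_t$, $0\le t\le1$, be the geodesic from $x$ to $\pi_P(x)$. Since $\pi_P(x_t)=x_1$ and $V_i$ is convex, once $x_t$ enters $V_i$ it stays there. Given $(x,w)\in E_I$, continue the root $w_i$ of $z_i(x_t)$ as long as $z_i(x_t)\ne0$, and set it equal to zero afterwards. The result is continuous in $(x,w,t)$. Where $z_i(x_t)=0$, this follows from $|w_i|^q=|z_i|$. Elsewhere $z_i$ has no zero on the earlier part of the path, and it follows from homotopy lifting. The final map covers $\pi_P$, so it does not increase lengths.
\end{proof}

Let $Y_I$ be the universal cover of $E_I$, and let $\cB_I\subset Y_I$ be the preimage of $P_I$.

\begin{lemma}\label{lemma:YI}
The set $\cB_I$ is convex and is the universal cover of $P_I$. If $I=\ZZ/2\ell$, then $G_{\ell,q}$ acts geometrically on $\cB_I$. For every $I$ and every $p>\max\{n-1,Q(\ell,q)\}$, the space $Y_I$ is a $p$-model.
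\end{lemma}

\begin{proof}
By Lemma \ref{lemma:retract}, $\cB_I$ is the universal cover of $P_I$ and is a 1-Lipschitz retract of the $\mathrm{CAT}(-1)$ space $Y_I$. Hence it is convex.

Let $H_I$ be the group of all lifts to $Y_I$ of the action of $(\ZZ/q)^I$ on $E_I$. It acts properly with quotient $\HH^n$, so the first condition of Definition \ref{defn:model} holds with $s=n-1$. A copy of $P$ is a strict fundamental domain for its action on $\cB_I$. The stabilizer of the $i$-th side is $\ZZ/q$ if $i\in I$ and is trivial otherwise. The stabilizer of a vertex is the direct product of the two side groups. Since $\cB_I$ is simply connected, \cite[II.12.21]{BH} gives
\[
H_I=\langle\, s_i,\ i\in I\mid s_i^q=1,\ [s_i,s_{i+1}]=1\text{ if }i,i+1\in I\,\rangle .
\]
If $I=\ZZ/2\ell$, this is $G_{\ell,q}$, and Theorem \ref{thm:bourdon} applies. Otherwise $H_I$ is the fundamental group of a finite tree of finite groups, so it is virtually free.
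\end{proof}

\section{Sparse embeddings in closed manifolds}\label{section:sparse}

\begin{lemma}[Sparsity]\label{lemma:sparse}
Let $\cA\subset\cO^{n+1}$ be a finite set of unit vectors and let $R'>0$. There is a finite index subgroup $\Gamma_0<\Gamma$ with the following property. For each ball $D\subset\HH^n$ of radius at most $R'$ there is an isometry $g$ of $\HH^n$ such that
\[
a\in\cA,\quad\gamma\in\Gamma_0,\quad\gamma a^\perp\cap D\ne\emptyset\quad\Longrightarrow\quad\gamma a^\perp=ga^\perp .
\]
\end{lemma}

\begin{proof}
Choose a compact set $K$ containing a $\Gamma$-translate of every ball of radius $R'$. Let $\cA'$ be the set of unit vectors of $\cO^{n+1}$ whose hyperplanes meet $K$. These vectors and their Galois conjugates are bounded, so $\cA'$ is finite.

Call $T\subset\cA\times\cA'$ \emph{isometric} if some orthogonal transformation sends $a$ to $b$ for all $(a,b)\in T$. Suppose $T$ is not isometric. By Witt's extension theorem over $\mathbb Q(\sqrt5)$, one of the following holds:
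\begin{itemize}
\item $\langle a,a'\rangle-\langle b,b'\rangle\ne0$ for some $(a,b),(a',b')\in T$;
\item for some coefficients $c_{a,b}\in\cO$, exactly one of $\sum_Tc_{a,b}\,a$ and $\sum_Tc_{a,b}\,b$ is nonzero.
\end{itemize}
Fix such a nonzero number or vector for each non-isometric $T$. Choose a positive integer $m$ dividing none of them, and let $\Gamma_0$ be the kernel of reduction modulo $m$.

Given $D$, choose $h\in\Gamma$ with $hD\subset K$. Let $T$ consist of the pairs $(a,h\gamma a)$ with $a\in\cA$, $\gamma\in\Gamma_0$ and $\gamma a^\perp\cap D\ne\emptyset$. Every $(a,b)\in T$ satisfies $b\equiv ha\pmod m$. So any number or vector as above would be divisible by $m$. Hence $T$ is isometric, say by $g_0$, and we take $g=\pm h^{-1}g_0$, with the sign that preserves $\HH^n$.
\end{proof}

\textbf{The manifold $M$.} The construction uses the following data:
\begin{itemize}
\item a number $R\ge1$;
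\item a finite set $\cA\subset\cO^{n+1}$ of unit vectors containing all $u_i$ and $u_i'$;
\item a ball $D_0$ of radius $R'\ge R$ that contains $P$ and meets each $a^\perp$, $a\in\cA$;
\item a torsion-free finite index subgroup $\Gamma_1$ of the group $\Gamma_0$ of Lemma \ref{lemma:sparse}.
\end{itemize}
For $a\in\cA$, let $\cH_a$ be the union of the $\Gamma_1$-translates of $a^\perp$. By the lemma, distinct translates are at least $2R$ apart. So the components of $\HH^n\setminus\cH_a$ can be given signs that change across each hyperplane, and we make the signs agree with $\langle x,a\rangle$ on $D_0$. Let $\Gamma_2<\Gamma_1$ be the finite index subgroup preserving the orientation and all these signs. A suitable function of the signed distance to $\cH_a$ is a smooth $\Gamma_2$-invariant function $f_a$ with these signs, vanishing exactly on $\cH_a$ and with nonzero differential there. Put
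\begin{gather*}
E=\{(x,w)\in\HH^n\times\mathbb C^{2\ell}: w_i^q=f_{u_i}(x)+\sqrt{-1}\,f_{u_i'}(x)\text{ for all }i\},\\
M=E/\Gamma_2 ,
\end{gather*}
where $\Gamma_2$ acts on the first coordinate. Lengths are again measured in $\HH^n$. We write $E|_D$ for the preimage of a subset $D\subset\HH^n$.

\begin{lemma}\label{lemma:charts}
Let $D$ and $g$ be as in Lemma \ref{lemma:sparse}. For some $I$, the space $E|_D$ is a disjoint union of copies of $E_I|_{g^{-1}D}$, by homeomorphisms covering $g$. For $D=D_0$ one can take $g=\mathrm{id}$ and $I=\ZZ/2\ell$, with a single copy.
\end{lemma}

\begin{proof}
The space $E|_D$ is the fiber product over $D$ of the spaces defined by the separate equations. Let $I$ be the set of $i$ such that both $\cH_{u_i}$ and $\cH_{u_i'}$ meet $D$. For $i\notin I$, the $i$-th space is a trivial cover of $D$.

For $i\in I$, the right side of the $i$-th equation vanishes in $D$ exactly on $gV_i\cap D$. If this set is empty, the cover is trivial, as is the one defined by $z_i\circ g^{-1}$. Otherwise $\pi_1(D\setminus gV_i)=\ZZ$, and both functions have winding number $\pm1$ on a generator. Then both define the connected $q$-fold cover of $D\setminus gV_i$, completed by one point over each point of $gV_i\cap D$. The last assertion holds because each $a^\perp$ itself meets $D_0$.
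\end{proof}

Thus $M$ is a closed, oriented, locally $\mathrm{CAT}(-1)$ manifold. It is connected, since each component of $E$ maps onto $\HH^n$ and $E|_P$ is connected.

\begin{lemma}\label{lemma:balls}
Let $Z_1,Z_2$ be complete, locally $\mathrm{CAT}(-1)$ length spaces. Suppose a length-preserving homeomorphism between open sets containing $B(x_1,R)\subset Z_1$ and $B(x_2,R)\subset Z_2$ sends $x_1$ to $x_2$. Then the $R$-balls about lifts of $x_1$ and $x_2$ in the universal covers are isometric, center to center.
\end{lemma}

\begin{proof}
The two balls upstairs are convex, hence simply connected. So the homeomorphism and its inverse lift to center-preserving maps between them. The lifts preserve lengths, so they are 1-Lipschitz. They are mutually inverse by uniqueness of lifts.
\end{proof}

\begin{lemma}\label{lemma:bounds}
Let $p>\max\{n-1,Q(\ell,q)\}$, and let $R$ be at least the radius given by Theorem \ref{thm:local} for the models $Y_I$. Then
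\[
Q(\ell,q)\le\Cdim\partial\pi_1(M)\le p .
\]
\end{lemma}

\begin{proof}
The group $\pi_1(M)$ is one-ended, as $M$ is closed and aspherical. The projections of $E$ and $E_I$ to $\HH^n$ are 1-Lipschitz. So Lemmas \ref{lemma:charts} and \ref{lemma:balls} show that every $R$-ball of $\widetilde M$ is isometric to an $R$-ball of some $Y_I$. This gives the upper bound.

Now take $I=\ZZ/2\ell$. By Lemma \ref{lemma:YI} and the case $D=D_0$ of Lemma \ref{lemma:charts}, there is a locally isometric map $P_I\to M$. It lifts to an isometric embedding $\cB_I\to\widetilde M$ \cite[II.4.14]{BH}. Hence $\partial G_{\ell,q}$ embeds quasisymmetrically in $\partial\pi_1(M)$, and Theorem \ref{thm:bourdon} gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:riem}}\label{section:riem}

Choose $\ell,q,p$ with $\alpha<Q(\ell,q)<p<\beta$, and take $M$ as in Lemma \ref{lemma:bounds}. It remains to put a suitable Riemannian metric on $M$.

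Fix $r_0\in(0,1)$ smaller than half the distance between any two non-consecutive subspaces $V_i$. The branch locus of $E\to\HH^n$ is a union of codimension two subspaces. By Lemma \ref{lemma:sparse}, at most two of them meet any $r_0$-ball, and if two do, they cross normally.

Choose $\epsilon>0$ and a smooth function $\sigma$ on $[0,\infty)$, with $\sigma'>0$ and $\sigma''>0$ on $(0,\infty)$, such that
\[
\sigma(r)=q^{-1}\sinh r\quad(r\le\epsilon),\qquad\sigma(r)=\sinh r\quad(r\ge r_0/2).
\]
This is possible because, for small $\epsilon$, the slope of the chord joining the two prescribed parts of the graph lies strictly between $q^{-1}\cosh\epsilon$ and $\cosh(r_0/2)$.

For each branch subspace $V$, let $r_V$ be the distance to $V$ and $\theta_V$ the angle around $V$. Off the branch locus, consider the $\Gamma_2$-invariant tensor
\[
g_{\HH^n}+\sum_V\big(\sigma(r_V)^2-\sinh^2r_V\big)\,d\theta_V^2 ,
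\]
and pull it back to $E$. We show that it extends to a smooth metric with negative definite curvature operator.

Consider a region where two subspaces contribute, with coordinates $r_j,\theta_j$ for $j=1,2$. There the tensor is
\[
g_\Delta+h_1^2\,d\theta_1^2+h_2^2\,d\theta_2^2,\qquad h_j=\sigma(r_j).
\]
Here $\Delta\subset\HH^{n-2}$ is an open quadrant bounded by two orthogonal hyperplanes, and $r_1,r_2$ are the distances to them. Let $T_j$ be the unit vector in the direction of $\theta_j$. The reflections in the two angles are local isometries. So the curvature operator preserves the orthogonal decomposition
\[
\Lambda^2T\Delta\ \oplus\ (T\Delta\wedge T_1)\ \oplus\ (T\Delta\wedge T_2)\ \oplus\ \RR\,(T_1\wedge T_2).
\]
By the warped product formulas, it acts on the four summands as
\[
-1,\qquad-\frac{\Hess h_1}{h_1},\qquad-\frac{\Hess h_2}{h_2},\qquad-\frac{\langle\nabla h_1,\nabla h_2\rangle}{h_1h_2}.
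\]
All four are negative definite, because
\begin{align*}
\Hess h_j&=\sigma''(r_j)\,dr_j^2+\sigma'(r_j)\tanh r_j\,(g_\Delta-dr_j^2),\\
\langle\nabla h_1,\nabla h_2\rangle&=\sigma'(r_1)\sigma'(r_2)\tanh r_1\tanh r_2 .
\end{align*}
Where only one subspace contributes, the metric is a singly warped product over a half-space of $\HH^{n-1}$, and the same computation applies with two summands.

It remains to examine the branch locus. On $E$ the angle $\phi_j=\theta_j/q$ has period $2\pi$, and for $r_j<\epsilon$ we have $h_j^2\,d\theta_j^2=\sinh^2r_j\,d\phi_j^2$. So near a point lying on all the contributing subspaces, the metric is hyperbolic in the polar coordinates $(r_j,\phi_j)$. Near a point with $r_1=0<r_2$, it is a singly warped product with function $\sigma(r_2)$ over an open subset of a half-space of $\HH^{n-1}$. In both cases it extends smoothly, with negative definite curvature operator. The transition maps between these charts are Riemannian isometries, so they are smooth. The metric descends to $M$. \qed

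\section{Proof of Theorem \ref{thm:main}}\label{section:main}

Let $n=4$. Given $3\le\alpha<\beta$, choose $\ell,q,p$ with $\alpha<Q(\ell,q)<p<\beta$. We construct a manifold with the first three properties and with conformal dimension in $[Q(\ell,q),p]$. Letting $(\alpha,\beta)$ run through the rational intervals then proves the theorem.

\subsection{Choice of the data}
Let $\cT$ be the barycentric subdivision of a triangulation of $N$. It is flag, and its vertices have colors $1,\dots,4$ so that each tetrahedron has all four colors. For a simplex $\tau$ of $\cT$, possibly empty, let $Y_\tau$ be the hyperbolic cone on $\Sph^{\dim\tau}*\Lk(\tau)$. Here links carry the all-right spherical metric, and $\Lk(\emptyset)=\cT$. By Gromov's flag criterion \cite[II.5.18]{BH}, $Y_\tau$ is $\mathrm{CAT}(-1)$. It is a finite union of copies of one convex subset of $\HH^4$, onto which it folds by a 1-Lipschitz map. So it is a $p$-model, with $H$ trivial, $\cB$ a point and $s=3$. Let $R$ be given by Theorem \ref{thm:local} for all the models $Y_I$ and $Y_\tau$.

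We use the dynamics of loxodromic elements in the following form. A closed subset of $\overline{\HH}{}^4$ that misses some ideal point can be moved by $\Gamma$ into any neighborhood of any ideal point. So there is a $\Gamma$-translate $(t_1,\dots,t_4)$ of $(e_1,\dots,e_4)$ such that all $V_i$ lie in the orthant
\[
\Omega=\{x:\langle x,t_j\rangle\ge0\text{ for }j=1,\dots,4\},
\]
at distance greater than $2R$ from each $t_j^\perp$. Let $\cA$ consist of all $u_i$, $u_i'$ and $t_j$. The corresponding hyperplanes are walls of the 120-cell tiling.

Douba--Lee--Marquis--Ruffoni \cite{DLMR} found a convex cocompact subgroup $\Lambda$ of the right-angled 120-cell group whose limit set is the Pontryagin sphere. Its nerve is a torus with 50 vertices in the 600-cell. They also found a convex cocompact subgroup $\Lambda_0<\Lambda$ whose limit set is the Menger curve. Let $C_\Lambda$ be the convex hull of the limit set of $\Lambda$. After conjugating in $\Gamma$, we may assume that $C_\Lambda$ lies in $\Omega$ and misses each $a^\perp$, $a\in\cA$. Choose $D_0$ to contain $P$, the vertex of $\Omega$ and a point of $C_\Lambda$.

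\begin{lemma}\label{lemma:avoid}
The group $\Gamma_1$ can be chosen so that $C_\Lambda$ misses every $\cH_a$.
\end{lemma}

\begin{proof}
The stabilizer $\Gamma_a$ of $a^\perp$ is quasi-convex. Quasi-convex subgroups of $\Gamma$ are separable, since $\Gamma$ is virtually a hyperbolic right-angled Coxeter group \cite{Haglund}. In a hyperbolic group with this property, products of quasi-convex subgroups are closed in the profinite topology \cite{Minasyan}. So $\Lambda\Gamma_a$ is closed.

Take a compact set $K\subset C_\Lambda$ with $\Lambda K=C_\Lambda$. Only finitely many translates $\gamma_1a^\perp,\dots,\gamma_ra^\perp$ meet $K$. No $\gamma_j$ lies in $\Lambda\Gamma_a$, because $a^\perp$ misses $C_\Lambda$. Choose $\Gamma_1$ normal in $\Gamma$ with $\gamma_j\notin\Lambda\Gamma_1\Gamma_a$ for all $j$, and do this for all $a$ at once. If $\gamma\in\Gamma_1$ and $\gamma a^\perp$ met $C_\Lambda$, then $\lambda\gamma a^\perp=\gamma_ja^\perp$ for some $\lambda\in\Lambda$ and some $j$, a contradiction.
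\end{proof}

Let $M$ be the manifold of Section \ref{section:sparse} for these data.

\subsection{Inserting cones on $N$}
Let $M_+$ be the component of $\{f_{t_1},\dots,f_{t_4}\ge0\}\subset M$ that contains the image of the connected set $E|_{D_0\cap\Omega}$. By Lemma \ref{lemma:sparse}, it is a manifold with totally geodesic faces that meet at right angles and avoid the branch locus. For $x\in M_+$ put $J(x)=\{j:f_{t_j}(x)=0\}$. Call $x$ a \emph{corner} if $J(x)=\{1,2,3,4\}$. The vertex of $\Omega$ provides a corner.

If $N\cong\Sph^3$, put $Z=M$. Otherwise put
\[
Z=\big(M_+\times\{\text{tetrahedra of }\cT\}\big)/\sim,
\]
where $(x,\Delta)\sim(x,\Delta')$ if $\Delta$ and $\Delta'$ have the same vertex of color $j$ for each $j\notin J(x)$. This space is compact and connected. The link of $(x,\Delta)$, for $x\in\partial M_+$, is $\Sph^{\dim\tau}*\Lk(\tau)$, where $\tau$ is the face of $\Delta$ with the colors outside $J(x)$. Thus $Z$ is a PL manifold except at the corners, whose links are $N$.

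\begin{lemma}\label{lemma:Zbounds}
The universal cover $X$ of $Z$ is $\mathrm{CAT}(-1)$, and each of its $R$-balls is isometric to an $R$-ball in some $Y_I$ or $Y_\tau$. It contains an isometric copy of $\cB_{\ZZ/2\ell}$. The group $\pi_1(Z)$ has quasi-convex subgroups as in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
For $Z=M$, the first assertion was proved in Section \ref{section:sparse}. Otherwise, replace $M_+$ by its preimage in $E$ in the definition of $Z$. This gives a covering space of $Z$ with a 1-Lipschitz map to $\HH^4$. Take a point $(y,\Delta)$ of it. Let $D$ be the $R$-ball about its image, and let $J$ be the set of $j$ such that $\cH_{t_j}$ meets $D$.

If $J$ is empty, the component of $(y,\Delta)$ over $D$ is a component of $E|_D$, and Lemma \ref{lemma:charts} applies. If $j\in J$, then $gt_j^\perp$ meets $D$, so no $gV_i$ does, and $E$ is a trivial cover over $D$. The hyperplanes $gt_j^\perp$, $j\in J$, are mutually orthogonal. So the component of $(y,\Delta)$ is a component of the part of $Y_\tau$ lying over $D$, where $\tau$ is the face of $\Delta$ with the colors outside $J$. Hence $Z$ is locally $\mathrm{CAT}(-1)$, and Lemma \ref{lemma:balls} gives the first assertion.

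The complex $P_{\ZZ/2\ell}$ maps locally isometrically to the interior of $M_+$, and hence to $Z$. This gives the second assertion.

By Lemma \ref{lemma:avoid}, the functions $f_{t_j}$ are positive on $C_\Lambda$, and $E$ is a trivial finite cover over $C_\Lambda$. A finite index subgroup $\Lambda'<\Lambda\cap\Gamma_2$ preserves one sheet. So $C_\Lambda/\Lambda'$ also maps locally isometrically to the interior of $M_+$. Therefore $\Lambda'\cap\Lambda_0<\Lambda'$ embed as quasi-convex subgroups of $\pi_1(Z)$, with the required boundaries.
\end{proof}

If $N\cong\Sph^3$, then $M$ is Riemannian and negatively curved by Section \ref{section:riem}. Its universal cover is $\RR^4$ and its boundary is $\Sph^3=\chi(\Sph^3)$. Lemmas \ref{lemma:bounds} and \ref{lemma:Zbounds} finish this case. From now on assume $N\not\cong\Sph^3$.

\subsection{The boundary}
Orient $N$. The colors order the vertices of each tetrahedron, which therefore receives a sign, and adjacent tetrahedra have opposite signs. Orienting the copies of $M_+$ by these signs orients $Z$. The link of a corner is then $N$ or $\overline N$, according to the sign of $df_{t_1}\wedge\dots\wedge df_{t_4}$ there.

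Both signs occur. Indeed, a corner is an endpoint of an arc component of $\{f_{t_1}=f_{t_2}=f_{t_3}=0\}\subset M_+$. The form $df_{t_1}\wedge df_{t_2}\wedge df_{t_3}$ does not vanish along the arc, while $f_{t_4}$ increases at one end and decreases at the other.

We now apply the Main Theorem of \'Swi\k{a}tkowski \cite{Sw}. It concerns an oriented piecewise hyperbolic $\mathrm{CAT}(-1)$ complex with finitely many shapes, in which every link is a PL sphere or belongs to a finite family of closed connected oriented PL manifolds. If each member of the family occurs at a coarsely dense set of points, then the boundary is the tree of manifolds of the family. This is also the tree of the connected sum of its members \cite[Section 1]{Sw}. Therefore $\partial X\cong\chi(N\sharp\overline N)$.

In particular $\pi_1(Z)$ is one-ended. Lemma \ref{lemma:Zbounds} and Theorems \ref{thm:local} and \ref{thm:bourdon} give
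\[
Q(\ell,q)\le\Cdim\partial\pi_1(Z)\le p .
\]

\subsection{The universal cover}
We adapt the description of Davis manifolds in \cite{Davis,AS}. The branch locus and the faces of $M_+$ are subcomplexes of the 120-cell tiling, so $X$ is tiled by 120-cells. Each vertex link is a join of two cycles of length at least four, or a join of an octahedral sphere with some $\Lk(\tau)$. So all links are flag. Subdivide each 120-cell into cubes, one at each vertex. The link at the center of a face is the join of the link of that face with the boundary of its dual polytope, and is again flag. Thus $X$ is homeomorphic to a $\mathrm{CAT}(0)$ cube complex.

For a vertex $v$ of this complex, let $X_v$ be the union of the half-size subcubes at $v$. It is a cone on $\Sph^3$, $N$ or $\overline N$. By Freedman \cite{Freedman}, $N$ bounds a compact contractible 4-manifold $W$. Replace the cones on $N$ and $\overline N$ equivariantly by $W$ and $\overline W$. We obtain a contractible 4-manifold $U$ on which $\pi_1(Z)$ acts freely, properly and cocompactly. The required manifold is $U/\pi_1(Z)$, and it remains to show that $U$ is independent of our choices.

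Order the vertices by nondecreasing combinatorial distance from a vertex with spherical link. At any later vertex $v$, the edges leading closer to the first vertex span a cube, that is, a simplex of $\Lk(v)$. A cube containing $v$ and an earlier vertex contains one of these edges. So $X_v$ meets the earlier pieces exactly in the union of the 3-cells dual to these edges. This union is a regular neighborhood of a simplex in a 3-manifold, hence a 3-ball. Therefore $U$ is an increasing union of compact manifolds $U_k$, where $U_1$ is a 4-ball and $U_{k+1}$ is the boundary connected sum of $U_k$ with a 4-ball, $W$ or $\overline W$. Both $W$ and $\overline W$ occur infinitely often, and the interiors of the $U_k$ cover $U$.

Let $A$ be a compact oriented 4-manifold with connected boundary. Call $A\subset A'$ an \emph{extension of type $(i,j)$} if $A'$ is obtained by adding an external collar and then taking boundary connected sums with $i$ copies of $W$ and $j$ copies of $\overline W$. The attaching balls are unique up to isotopy, and the collar absorbs isotopies. So the type determines $A'$ up to a homeomorphism fixing $A$. For the same reason, two successive extensions form an extension, and their types add. It follows that an extension can be factored according to any decomposition of its type.

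Removing successively thinner collars from the $U_k$ gives an exhaustion $A_1\subset A_2\subset\cdots$ of $U$ by extensions. Given $k$, factor $A_k\subset A_{k'}$ for large $k'$ to find an intermediate manifold whose type over $A_1$ has equal entries. Repeating this and factoring again, we obtain an exhaustion that starts with a 4-ball and in which every step has type $(1,1)$. Any two such exhaustions are homeomorphic, step by step. So $U$ is a fixed manifold $U_N$.

The Davis manifold built from $W$ has a decomposition of the same kind, so it is also $U_N$. Since $\pi_1(N)\ne1$, it is not simply connected at infinity \cite{Davis}, and so it is not $\RR^4$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{remark:pontryagin}
Cashen--Dani--Schreve--Stark \cite[Section 1.3]{CDSS} ask whether a hyperbolic group with Pontryagin sphere boundary can have conformal dimension equal to $2$, and if not, arbitrarily close to $2$. Values arbitrarily close to $2$ do occur. Carry out the construction of $Z$ with $n=3$, $\Gamma=[5,3,4]$, $\cA=\{e_1,e_2,e_3\}$, no branching, and $N$ a torus. Only the models $Y_\tau$ appear, and they are $p$-models for every $p>2$. So $\Cdim\partial\pi_1(Z)\le p$ for large $R$. By \cite{Sw} the boundary is the tree of tori, which is the Pontryagin sphere. We do not know whether the value $2$ occurs.
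\end{remark}

\section{Proof of Theorem \ref{thm:fns}}\label{section:fns}

We recall the special subdivision of Przytycki--\'Swi\k{a}tkowski \cite{PS}. The boundary $\mathcal C_{600}$ of the 600-cell is flag-no-square. Fix a tetrahedron $\{v_1,\dots,v_4\}$ in it, and let $\mathcal C_{543}$ be the full subcomplex on the other vertices. Then $\mathcal C_{543}$ is a subdivided tetrahedron, whose $i$-th face is the full subcomplex on the neighbors of $v_i$. Subdividing every tetrahedron of a triangulated 3-manifold $\cK$, possibly with boundary, in this way gives a flag-no-square complex $\cK^*$ \cite[Proposition 2.13]{PS}. The \emph{carrier} of a vertex of $\cK^*$ is the smallest simplex of $\cK$ containing it.

\begin{lemma}\label{lemma:carriers}
Let $\cL$ be a subcomplex of $\cK$.
\begin{enumerate}
\item Adjacent vertices of $\cK^*$ have nested carriers, and $\cL^*$ is full in $\cK^*$.
\item If $\cL$ is full in $\cK$, then two distinct vertices $x,x'$ of $\cL^*$ with a common neighbor $y\notin\cL^*$ are adjacent.
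\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge $[x,y]$ lies in a copy of $\mathcal C_{543}$. If the carriers are not nested, then some $v_i$ is adjacent to $x$ but not $y$, and some $v_j$ is adjacent to $y$ but not $x$. Then $(v_i,x,y,v_j)$ is an empty square in $\mathcal C_{600}$, which is impossible. Now a simplex with vertices in $\cL^*$ has all of them in its largest carrier. Subdivided faces of all dimensions are full in $\mathcal C_{543}$, so the simplex lies in $\cL^*$.

(2) Let $\tau$ be the carrier of $y$. By (1), both $x$ and $x'$ lie in $\tau\cap\cL$. As $\cL$ is full, some vertex of $\tau$ is not in $\cL$. In a tetrahedron containing $\tau$, take the face opposite this vertex. The corresponding $v_i$ is adjacent to $x$ and $x'$ but not to $y$. So the square $(v_i,x,y,x')$ has the diagonal $[x,x']$.
\end{proof}

Let $\Theta$ be a finite graph of girth at least five, embedded piecewise linearly in $N$. A regular neighborhood of $\Theta$ is a union of balls $B_v$, one for each vertex. Two of them meet in a disk if the vertices span an edge $e$, and are disjoint otherwise. Let $c_e$ be the boundary of this disk, and let $F_v$ be the part of $\partial B_v$ on the boundary of the neighborhood. Thus $F_v\cap F_w$ is $c_e$ if $e=[v,w]$, and is empty if $v,w$ are not adjacent.

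Choose a triangulation $\cK$ of the closed complement of the neighborhood in which every $F_v$ is a full subcomplex. Define
\[
\cT=\cK^*\ \cup\ \bigcup_v v*F_v^*\ \cup\ \bigcup_e e*c_e^* .
\]
Cut each $e*c_e^*$ along the cone on $c_e^*$ from the midpoint of $e$. The part at $v$ is then a cone on the sphere obtained by capping off $F_v$, so it is a copy of $B_v$. Hence $\cT$ triangulates $N$, and it contains $\Theta$ as a full subcomplex.

A clique of $\cT$ meets $\Theta$ in the empty set, a vertex $v$ or an edge $e$. Its other vertices lie in $\cK^*$, $F_v^*$ or $c_e^*$ respectively, and they span a simplex there by Lemma \ref{lemma:carriers}(1). So $\cT$ is flag.

A 4-cycle cannot lie in $\Theta$, and if it lies in $\cK^*$ it has a diagonal. Three cases remain:
\begin{itemize}
\item Exactly one vertex $v$ is in $\Theta$. The opposite vertex is in $F_v$, or else Lemma \ref{lemma:carriers}(2) applies to $F_v$. Either way there is a diagonal.
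\item Two opposite vertices $v,w$ are in $\Theta$. They have a common neighbor in $\cK^*$, so $F_v\cap F_w\ne\emptyset$ and $[v,w]$ is a diagonal.
\item The cycle is $(v,w,x,y)$ with $v,w\in\Theta$, $x\in F_w$ and $y\in F_v$. The carriers of $x$ and $y$ are nested, so $x\in F_v$ or $y\in F_w$. Again there is a diagonal.
\end{itemize}
Thus $\cT$ is flag-no-square.

The right-angled Coxeter group $W_\cT$ is therefore hyperbolic \cite{Moussong}, and the special subgroup $W_\Theta$ is quasi-convex. By \cite{CDSS} (see also \cite[Theorem 2.1]{Ma}), there are graphs $\Theta$ of girth at least five with $\Cdim\partial W_\Theta$ arbitrarily large. This proves the last assertion. \qed

\end{document}
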